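\documentclass[a4paper]{amsart}

\usepackage[margin=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{{\mathbb R}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\DDD{{\mathscr D}}
\def\LLL{{\mathscr L}}
\def\MMM{{\mathscr M}}
\def\RRR{{\mathscr R}}
\def\SSS{{\mathscr S}}
\def\eps{{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Ultracontractivity by comparison]{The Kinetic Fokker-Planck equation with Maxwell reflection: \\ Ultracontractivity by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

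\begin{abstract}
We give a short proof of the ultracontractivity theorem of Carrapatoso and Mischler for the Kinetic Fokker-Planck equation in a bounded domain with Maxwell reflection. The proof compares the solution with one explicit barrier. It works in every dimension and preserves the Gaussian weight. When an arbitrarily small loss of weight is allowed, it also gives the optimal rate $t^{-2d}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note deals with the Kinetic Fokker-Planck (KFP) equation
\begin{equation}\label{eq:KFP}
\partial_t f = \LLL f := - v \cdot \nabla_x f + \Delta_v f + \Div_v (vf) \quad \hbox{in} \quad (0,\infty) \times \OO,
\end{equation}
where $\OO := \Omega \times \R^d$ and $\Omega \subset \R^d$, $d \ge 1$, is a bounded domain. The unknown $f = f(t,x,v)$ obeys the Maxwell reflection law and starts from a given datum:
\begin{equation}\label{eq:BC}
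\gamma_- f = \RRR \gamma_+ f := (1-\iota) \SSS \gamma_+ f + \iota \DDD \gamma_+ f \quad \hbox{on} \quad (0,\infty) \times \Sigma_-,
\qquad f(0) = f_0 .
\end{equation}
We keep the notation of Carrapatoso and Mischler \cite{CM}. Thus $\Omega = \{\delta > 0\}$, where $\delta \in W^{2,\infty}(\R^d)$ agrees with the signed distance to $\partial\Omega$ near $\partial\Omega$, and $n_x := -\nabla \delta(x)$ extends the outward unit normal. We put $\Sigma := \partial\Omega \times \R^d$ and $\Sigma_\pm := \{(x,v) \in \Sigma ; \ \pm n_x \cdot v > 0\}$, and $\gamma_\pm f$ is the restriction to $\Sigma_\pm$ of the trace $\gamma f$. The specular and diffusive reflections are
$$
\SSS g(x,v) := g(x, v - 2 (n_x \cdot v) n_x), \qquad
\DDD g(x,v) := \MMM(v)\, \widetilde g(x), \qquad
\widetilde g(x) := \int_{\R^d} g(x,v) (n_x \cdot v)_+ \, dv,
$$
with $\MMM(v) := (2\pi)^{-(d-1)/2} e^{-|v|^2/2}$, so that $\widetilde \MMM = 1$. The accommodation coefficient $\iota : \partial\Omega \to [0,1]$ is any measurable function. For a weight $\omega = \omega(v)$ we write $\| f \|_{L^p_\omega} := \| \omega f \|_{L^p(\OO)}$.

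\medskip
Our purpose is to give a direct proof of the following ultracontractivity estimate.

\begin{theo}\label{th:ultra}
Let $\omega := \exp(\zeta |v|^2)$ with $0 < \zeta < 1/2$. There are constants $C_1 \ge 1$ and $C_2 \ge 0$, depending only on $d$, $\Omega$ and $\zeta$, such that, whenever $1 \le p \le q \le \infty$ and $f_0 \in L^p_\omega$, the solution $f$ to \eqref{eq:KFP}--\eqref{eq:BC} satisfies
\begin{equation}\label{eq:ultra}
\| f(t) \|_{L^q_\omega} \le C_1 \frac{e^{C_2 t}}{t^{4d(1/p-1/q)}} \| f_0 \|_{L^p_\omega}, \quad \forall \, t > 0.
\end{equation}
\end{theo}

This contains the main theorem of \cite{CM}, namely \cite[Theorem~1.1]{CM}. There the estimate is obtained for $d \ge 3$ and Lipschitz $\iota$, for some values of $\zeta$, with a smaller Gaussian weight $\omega'$ on the left-hand side and with some exponent $\nu>0$ in place of $4d$. It is then combined with an independent hypocoercivity estimate to describe the long-time behavior, a part of \cite{CM} that we do not revisit.

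The proof in \cite{CM} follows Nash and Moser. A boundary penalizing estimate on a power $f^\alpha$, $\alpha<1$, is combined with a Sobolev inequality in $v$, and is interpolated with a dyadic sum of interior estimates. This gives a small gain of integrability, and the whole argument is then repeated for the dual problem. Carrapatoso, Gabriel, Medina and Mischler \cite{CGMM} simplified some steps of this scheme, using Bouchut's regularity theorem in the interior. They removed the loss of weight, and they cover more general coefficients, weights and wall temperatures than we do. Bounds up to the boundary for equations with rough coefficients have been obtained with De Giorgi's method by Zhu \cite{Zhu}, for purely specular or purely diffusive reflection, and by Kim and Weidner \cite{KW}, for constant $\iota \in (0,1)$.

Our proof involves no gain of integrability, no Sobolev or averaging inequality and no dual problem. For small $r>0$, we remove from $\OO$ the large velocities and a thin boundary layer. On the remaining set $\GG_r$, the Kolmogorov kernel gives $\omega f \lesssim r^{-4d} \| f_0 \|_{L^1_\omega}$. Outside $\GG_r$, we write down a supersolution which is comparable to $\omega^{-1}$, is compatible with the reflection law, and decays at a rate of order $1/r$. For $r = \theta t$, the comparison principle then yields
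$$
\| f(t) \|_{L^\infty_\omega} \le C (\theta t)^{-4d} \| f_0 \|_{L^1_\omega} + C e^{-c/\theta} \| f(t/2) \|_{L^\infty_\omega},
$$
and the last term is absorbed when $\theta$ is small.

\medskip
With a loss of weight as in \cite{CM}, the same argument identifies the best exponent.

\begin{theo}\label{th:sharp}
Let $\omega := \exp(\zeta |v|^2)$ and $\omega' := \exp(\zeta' |v|^2)$ with $0 < \zeta' < \zeta < 1/2$. There are constants $C_1, C_2$ such that, whenever $1 \le p \le q \le \infty$ and $f_0 \in L^p_\omega$,
\begin{equation}\label{eq:sharp}
\| f(t) \|_{L^q_{\omega'}} \le C_1 \frac{e^{C_2 t}}{t^{2d(1/p-1/q)}} \| f_0 \|_{L^p_\omega}, \quad \forall \, t > 0.
\end{equation}
This statement is false if $2d$ is replaced by a smaller number.
\end{theo}

Several ingredients have antecedents. Correcting a weight by a function of $n_x \cdot v$ in order to handle the diffusive reflection is an idea taken from \cite{CM}, which goes back to works on the Boltzmann equation such as \cite{AM,Mi}. Our barrier contains the product $\delta(x) \, n_x \cdot v$, a relative of the multiplier $\delta(x)^{1/2} n_x \cdot v$ of \cite{CM,FGM}, itself inspired by the moment lemma of \cite{LP}. The interior estimate is the classical mean value inequality, see \cite{PP} for much more general versions. For absorbing boundaries, barriers near the grazing set appear in \cite{HJV}, and a scale dependent splitting of the phase space is used in \cite{HLW} to prove a Nash inequality. Finally, the principle of combining a local estimate with Lyapunov functions of arbitrarily large rate is known for reversible diffusions \cite{CGWW}. What we add is the barrier of Section~\ref{subsec:barrier} and the observation that it reduces the theorem to the comparison principle.

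\medskip
The note is organized as follows. Section~\ref{sec:growth} recalls the notion of solution, and proves the comparison principle and the growth bounds in $L^1_\omega$ and $L^\infty_\omega$. Theorem~\ref{th:ultra} is proved in Section~\ref{sec:ultra}. Section~\ref{sec:sharp}, on which nothing else depends, contains the proof of Theorem~\ref{th:sharp}. Throughout, $\la v \ra := (1+|v|^2)^{1/2}$, and the constants denoted by $C$ or implied by $\lesssim$ depend only on $d$, $\Omega$ and the weights.

\section{Comparison principle and growth estimates}\label{sec:growth}

\subsection{The notion of solution}\label{subsec:solutions}

As in \cite{CM}, the construction of solutions is taken from the literature. We use the following two facts of the $L^2$ theory, neither of which relies on a smoothing effect. We denote by $\LLL^* := v \cdot \nabla_x + \Delta_v - v \cdot \nabla_v$ the formal adjoint of $\LLL$.

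\smallskip
(a) \emph{Well-posedness} (\cite[Section~11]{FGM}, \cite[Section~3]{CGMM}). Problem \eqref{eq:KFP}--\eqref{eq:BC} defines a positive strongly continuous semigroup $S_\LLL$ on $\HH := L^2(\OO;\MMM^{-1} dx dv)$, which leaves $\MMM$ fixed. The function $f(t) = S_\LLL(t) f_0$ solves \eqref{eq:KFP} in the sense of distributions, $\nabla_v f \in L^2((0,T) \times \OO)$ for all $T$, and the trace of $f$ satisfies \eqref{eq:BC}.

\smallskip
(b) \emph{Green formula} (\cite[Section~4]{Mi}, \cite[Section~11]{FGM}, \cite[Section~2.1]{Zhu}). Let $g \in C([t_0,t_1];L^2(\OO))$ with $\nabla_v g \in L^2$, and assume that $g$ and $h := (\partial_t - \LLL) g$ are $O(e^{-b|v|^2})$ for some $b>0$. Then $g$ has a trace $\gamma g$. The map $g \mapsto \gamma g$ is linear, preserves the order and extends the usual restriction. For $\beta \in C^2(\R)$ and $\phi \in C^\infty_c(\R^{2d})$,
\begin{multline*}
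\Bigl[ \int_\OO \beta(g) \phi \Bigr]_{t_0}^{t_1} + \int_{t_0}^{t_1} \!\! \int_\Sigma \beta(\gamma g) \phi \, n_x \cdot v \\
= \int_{t_0}^{t_1} \!\! \int_\OO \beta(g) \LLL^* \phi + \phi \bigl\{ \beta'(g) h - \beta''(g) |\nabla_v g|^2 + d \, (g \beta'(g) - \beta(g)) \bigr\}.
\end{multline*}

Take $\phi \ge 0$, and let $\beta$ run through convex functions vanishing on $\R_-$ with $\beta' \nearrow {\bf 1}_{(0,\infty)}$. We obtain Kato's inequality
\begin{equation}\label{eq:Kato}
\Bigl[ \int_\OO g_+ \phi \Bigr]_{t_0}^{t_1} + \int_{t_0}^{t_1} \!\! \int_\Sigma (\gamma g)_+ \, \phi \, n_x \cdot v
\le \int_{t_0}^{t_1} \!\! \int_\OO g_+ \LLL^* \phi + \phi \, {\bf 1}_{g>0} \, h .
\end{equation}
By mollification in $x$ and truncation in $v$, it remains true when $\phi \ge 0$ is Lipschitz in $x$, smooth in $v$, and $\phi, \nabla_{x,v} \phi, D^2_v \phi$ are $O(e^{b'|v|^2})$ for some $b' < b$.

We say that a solution is \emph{dominated} if $0 \le f_0 \le k \MMM$ for some $k>0$. By (a) and (b), $f$ and $\gamma f$ then lie between $0$ and $k\MMM$ at all times, and \eqref{eq:Kato} applies to $g=f$ with $b = 1/2$. No constant below depends on $k$. The reflection preserves the flux,
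\begin{equation}\label{eq:flux}
\int_{\R^d} (\RRR g) \, (n_x \cdot v)_- \, dv = \int_{\R^d} g \, (n_x \cdot v)_+ \, dv ,
\end{equation}
so the choice $\phi = 1$ shows that $S_\LLL$ extends by density to a positive contraction semigroup on $L^1(\OO)$. This space contains every $L^p_\omega$, and the extension provides the solutions of Theorems~\ref{th:ultra} and~\ref{th:sharp}. Since $|S_\LLL(t) f_0| \le \sup_k S_\LLL(t) \min(|f_0|, k\MMM)$, monotone convergence reduces all our estimates to dominated solutions. \emph{From now on, $f$ is a dominated solution.}

\subsection{The comparison principle}

A function $U$ on $\overline\OO$, or on $[t_0,t_1] \times \overline\OO$, is called \emph{admissible} if it is Lipschitz in $x$ and smooth in $(t,v)$, if $U, \nabla_{t,x,v} U, D^2_v U$ are $O(e^{-b|v|^2})$ for some $b>0$, and if
$$
\gamma_- U \ge \RRR \gamma_+ U \quad \hbox{on} \quad \Sigma_- .
$$

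\begin{lem}\label{lem:comparison}
Let $U$ be admissible with $f(t_0) \le U(t_0)$. Assume that, at almost every point of $(t_0,t_1) \times \OO$, either $(\partial_t - \LLL) U \ge 0$ or $f \le U$. Then $f(t) \le U(t)$ for all $t \in [t_0,t_1]$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
We use \eqref{eq:Kato} on $[t_0,t]$ with $g := f - U$ and $\phi := 1$. The right-hand side is nonpositive by assumption. Since $\RRR$ is a positive operator, $\gamma_- g \le \RRR \gamma_+ g$ implies $(\gamma_- g)_+ \le \RRR [(\gamma_+ g)_+]$, so the boundary term is nonnegative by \eqref{eq:flux}. Hence $\int_\OO g_+(t) \le \int_\OO g_+(t_0) = 0$.
\end{proof}

We produce admissible functions by adding a multiple of the shifted Maxwellian
$$
P(x,v) := \MMM(v) e^{-n_x \cdot v}, \qquad \hbox{for which} \quad \widetilde P = \int_0^\infty s e^{-s^2/2 - s} ds =: \vartheta < 1 \quad \hbox{on} \quad \partial\Omega.
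$$

\begin{lem}\label{lem:corrector}
Let $H \ge 0$ and $K>0$ satisfy $\SSS H = H$ and $\widetilde H \le (1-\vartheta) K$ at the boundary. Then $F := H + KP$ satisfies $\gamma_- F \ge \RRR \gamma_+ F$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:corrector}]
On $\Sigma_-$ we have $\SSS P \le \MMM \le P$. Therefore $\SSS F \le F$ and $\DDD F = (\widetilde H + \vartheta K) \MMM \le K \MMM \le F$.
\end{proof}

\subsection{Growth in $L^1_\omega$ and $L^\infty_\omega$}

For $\omega = \exp(\zeta |v|^2)$ with $0 < \zeta < 1/2$, a direct computation gives
\begin{equation}\label{eq:conjugate}
- \omega \LLL (\omega^{-1} g) = v \cdot \nabla_x g - \Delta_v g - (1-4\zeta) v \cdot \nabla_v g + (1-2\zeta)(2\zeta |v|^2 - d) g .
\end{equation}
Moreover, as $n_x$ is bounded and Lipschitz,
\begin{equation}\label{eq:P}
P + |\LLL P| \lesssim \la v \ra^2 e^{C|v|} \MMM \lesssim \omega^{-1}.
\end{equation}

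\begin{prop}\label{prop:growth}
There is $\kappa \ge 0$ such that $\| f(t) \|_{L^p_\omega} \lesssim e^{\kappa t} \| f_0 \|_{L^p_\omega}$ for $t \ge 0$ and $p \in \{1,\infty\}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
{\sl Step 1. The case $p=\infty$.} For $K$ large, $F := \omega^{-1} + KP$ is admissible by Lemma~\ref{lem:corrector}. By \eqref{eq:conjugate} and \eqref{eq:P}, we have $1 \le \omega F \lesssim 1$ and $\LLL F \le \kappa F$ for some $\kappa \ge 0$. We apply Lemma~\ref{lem:comparison} to $U := e^{\kappa t} \| f_0 \|_{L^\infty_\omega} F$.

\smallskip\noindent
{\sl Step 2. The case $p=1$.} Let $\phi := \omega + K e^{n_x \cdot v}$, where now $(1-\vartheta) K := \widetilde{\omega\MMM} < \infty$. On $\partial\Omega$ we have $\int \phi \, \MMM \, (n_x \cdot v)_- dv = \widetilde{\omega \MMM} + \vartheta K = K$, so the boundary condition gives
$$
\int_\Sigma \gamma f \, \phi \, n_x \cdot v = \int_{\Sigma_+} \gamma_+ f \, \bigl\{ (1-\iota)(\phi - \SSS\phi) + \iota (\phi - K) \bigr\} \, n_x \cdot v \ge 0 .
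$$
Furthermore, $\LLL^* \omega = 2\zeta \, (d - (1-2\zeta)|v|^2) \, \omega \le d \, \omega$, while $e^{n_x \cdot v} + |\LLL^* e^{n_x \cdot v}| \lesssim \la v \ra^2 e^{C|v|} \lesssim \omega$. Thus $\omega \le \phi \lesssim \omega$ and $\LLL^* \phi \le \kappa \phi$, after increasing $\kappa$. The claim follows from \eqref{eq:Kato} with $g = f$ and Gr\"onwall's lemma.
\end{proof}

\section{Ultracontractivity: Proof of Theorem~\ref{th:ultra}}\label{sec:ultra}

\subsection{A barrier at the boundary}\label{subsec:barrier}

Near the wall, the leading part of $-\LLL$ is $w \partial_y - \partial_w^2$, where $y$ is the distance to the wall and $w$ is the inward normal velocity. We need a bounded function, even in $w$ at $y=0$, on which this operator is positive near the wall. We take
$$
G(y,w) := \frac{1 + 2yw}{1 + y^2 + w^2}, \qquad \Lambda := w \, \partial_y G - \partial_w^2 G .
$$
Clearly $|G| \le 1$ and $G(0,\cdot)$ is even. By counting degrees, the derivatives of $G$ of order $j$ are $O((1+|y|+|w|)^{-j})$. At the wall,
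$$
\Lambda(0,w) = \frac{2w^2}{1+w^2} + \frac{2 - 6w^2}{(1+w^2)^3}
= \frac14 + \frac{(7 - 19 w^2 + 13 w^4) + 7 w^6}{4 (1+w^2)^3} \ge \frac14 ,
$$
because $19^2 < 4 \cdot 7 \cdot 13$. Since $|\partial_y \Lambda| \lesssim (1+|w|)^{-1}$, there is a numerical constant $\eta \in (0,1)$ such that
\begin{equation}\label{eq:Lambda}
\Lambda(y,w) \ge \frac18 \quad \hbox{for} \quad 0 \le y \le \eta (1+|w|).
\end{equation}
For $r \in (0,1]$, we now set
\begin{equation}\label{eq:yw}
y := \frac{\delta(x)}{r^3}, \qquad w := \frac{v \cdot \nabla\delta(x)}{r}, \qquad G_r(x,v) := G(y,w),
\end{equation}
so that $\SSS G_r = G_r$ on $\Sigma$, and we introduce the interior set
$$
\GG_r := \bigl\{ (x,v) \in \OO ; \ \ r|v|^2 \le 1, \ \ \delta(x) \ge \eta \, (r^3 + r^2 |n_x \cdot v|) \bigr\}.
$$

\begin{lem}\label{lem:G}
There are $C_0 \ge 1$ and $r_1 \in (0,1]$, depending only on $d$ and $\Omega$, such that for all $r \in (0,r_1]$ and $\zeta \in (0,1/2)$,
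\begin{equation}\label{eq:G}
- \omega \LLL (\omega^{-1} G_r) \ge \frac{1}{8r^2} - \frac{C_0}{r} \la v \ra^2 \quad \hbox{a.e.\ on} \quad \OO \setminus \GG_r .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
By \eqref{eq:conjugate} and \eqref{eq:yw}, the left-hand side equals
$$
\frac{1}{r^2} \bigl[ w \, \partial_y G - |n_x|^2 \partial_w^2 G \bigr] + \frac1r (v \cdot D^2\delta \, v) \, \partial_w G - (1-4\zeta) w \, \partial_w G + (1-2\zeta)(2\zeta|v|^2 - d) G .
$$
The bracket is bounded and the last three terms are $O(\la v \ra^2 / r)$. If $r|v|^2 > 1$, then $r^{-2} \le |v|^2/r$, and \eqref{eq:G} holds for $C_0$ large. At any other point of $\OO \setminus \GG_r$, we have $y < \eta(1+|w|)$ and $\delta(x) \lesssim r^{3/2}$. For $r_1$ small, the latter forces $|n_x| = 1$. The bracket is then $\Lambda(y,w)$, and \eqref{eq:Lambda} applies.
\end{proof}

The error term in \eqref{eq:G} can be absorbed by the confinement in velocity.

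\begin{prop}\label{prop:barrier}
There are $B, \lambda > 0$ and $r_0 \in (0,1/2]$ such that, for every $r \in (0,r_0]$, some admissible function $F_r = F_r(x,v)$ satisfies
$$
1 \le \omega F_r \le B \quad \hbox{on} \quad \OO, \qquad \LLL F_r \le - \frac{\lambda}{r} F_r \quad \hbox{a.e.\ on} \quad \OO \setminus \GG_r .
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
With $\eps := 4\zeta(1-2\zeta)/C_0 \in (0,1)$, we define
$$
F_r := \omega^{-1} (2 + \eps r \, G_r) + K P .
$$
The first term lies between $\omega^{-1}$ and $3 \omega^{-1}$ and is invariant under $\SSS$ on $\Sigma$. By Lemma~\ref{lem:corrector}, $F_r$ is admissible for a constant $K$ independent of $r$, and \eqref{eq:P} gives $1 \le \omega F_r \le B$. Outside $\GG_r$, we use \eqref{eq:conjugate} with $g=2$, then \eqref{eq:G} and \eqref{eq:P}, to get
$$
- \omega \LLL F_r \ge 4\zeta(1-2\zeta) |v|^2 + \frac{\eps}{8r} - \eps C_0 |v|^2 - C = \frac{\eps}{8r} - C .
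$$
For $r$ small, this is at least $\eps/(16 r)$, and we may take $\lambda := \eps/(16B)$.
\end{proof}

\subsection{The $L^1-L^\infty$ estimate in the interior}

Let $\KK := \partial_t + v \cdot \nabla_x - \Delta_v$. We recall two classical facts. By H\"ormander's theorem \cite{Ho}, distributional solutions of \eqref{eq:KFP} are smooth in the open set $(0,\infty) \times \OO$; this is used only qualitatively. By Kolmogorov's formula \cite{Ko}, every $\varphi \in C^\infty_c(\R^{1+2d})$ satisfies
\begin{equation}\label{eq:E}
\varphi(0) = \int E \, \KK \varphi, \qquad
E(t,x,v) := {\bf 1}_{t<0} \Bigl( \frac{\sqrt3}{2\pi t^2} \Bigr)^d \exp \Bigl( - \frac{|v|^2}{4|t|} - \frac{3|x - tv/2|^2}{|t|^3} \Bigr).
\end{equation}
The kernel $E$ is nonnegative, and smooth away from the origin.

\begin{prop}\label{prop:interior}
There is $C_* > 0$ such that, for $0 < r^2 \le t \le 1$,
$$
\omega f(t) \le C_* \, r^{-4d} \| f_0 \|_{L^1_\omega} \quad \hbox{on} \quad \GG_r .
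$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
{\sl Step 1.} Let $u \ge 0$ be smooth with $\KK u \le 0$ on $Q := (-1,1) \times B_1 \times B_1$. Fix $0 \le \chi \in C^\infty_c(Q)$ equal to $1$ near the origin. Since $\KK(\chi u) \le u \, \KK\chi - 2 \nabla_v \chi \cdot \nabla_v u$, formula \eqref{eq:E} and an integration by parts give
\begin{equation}\label{eq:mean}
u(0) \le \int u \, \bigl\{ E \, \KK \chi + 2 \Div_v (E \nabla_v \chi) \bigr\} \lesssim \int_{Q \cap \{t<0\}} u .
\end{equation}
Indeed, the expression in braces is bounded, because the derivatives of $\chi$ vanish near the origin.

\smallskip\noindent
{\sl Step 2.} Fix $(x,v) \in \GG_r$ and $\rho := \sigma r$, with $\sigma \in (0,1)$. The map
$$
T(t',x',v') := (t + \rho^2 t', \ x + \rho^2 t' v + \rho^3 x', \ v + \rho v')
$$
has Jacobian $\rho^{4d+2}$, and $\KK (u \circ T) = \rho^2 (\KK u) \circ T$ for any $u$. For $(t',x',v') \in Q$, Taylor's formula and the bound $r^4 |v|^2 \le r^3$ give
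$$
\delta(x + \rho^2 t' v + \rho^3 x') \ge \delta(x) - \rho^2 |n_x \cdot v| - C (\rho^4 |v|^2 + \rho^3)
\ge (\eta - C \sigma^2) (r^3 + r^2 |n_x \cdot v|).
$$
We fix $\sigma = \sigma(\Omega)$ so that this is positive. Then $T(Q) \subset (0,\infty) \times \OO$.

By \eqref{eq:conjugate} with $\zeta = 1/4$, the function $u := e^{|v|^2/4 - td/2} f$ satisfies $\KK u = - |v|^2 u/4 \le 0$, so \eqref{eq:mean} applies to $u \circ T$. Since $\rho |v| \le 1$, we have $\bigl| |v + \rho v'|^2 - |v|^2 \bigr| \le 3$. Hence the ratio between the two weights $\omega$ and $e^{|v|^2/4 - td/2}$ varies only by a bounded factor on $T(Q)$, and we obtain
$$
\omega(v) f(t,x,v) \lesssim \rho^{-4d-2} \int_{t - \rho^2}^t \| f(s) \|_{L^1_\omega} \, ds \lesssim r^{-4d} \| f_0 \|_{L^1_\omega},
$$
where the last inequality comes from Proposition~\ref{prop:growth}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{th:ultra}]
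{\sl Step 1.} Let $N(t) := \| f(t) \|_{L^\infty_\omega}$, which is a bounded function of $t$ because $f$ is dominated. Fix $t \in (0,1]$ and put $r := \theta t$, where $\theta \in (0,r_0]$ is chosen below. Note that $r^2 \le t/2$. For $s \in [t/2,t]$, we consider the admissible function
$$
U(s) := \Bigl( C_* r^{-4d} \| f_0 \|_{L^1_\omega} + e^{-\lambda (s - t/2)/r} N(t/2) \Bigr) F_r .
$$
Since $\omega F_r \ge 1$, we have $f \le U$ at time $t/2$, and also on $[t/2,t] \times \GG_r$ by Proposition~\ref{prop:interior}. Outside $\GG_r$, we have $(\partial_s - \LLL) U \ge 0$ by Proposition~\ref{prop:barrier}. Lemma~\ref{lem:comparison} thus gives $f(t) \le U(t)$, whence
$$
t^{4d} N(t) \le B C_* \theta^{-4d} \| f_0 \|_{L^1_\omega} + 2^{4d} B e^{-\lambda/(2\theta)} \, (t/2)^{4d} N(t/2).
$$
We choose $\theta$ such that $2^{4d} B e^{-\lambda/(2\theta)} \le 1/2$. Taking the supremum over $t \in (0,1]$, which is finite, we find
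$$
\sup_{0 < t \le 1} t^{4d} N(t) \le 2 B C_* \theta^{-4d} \| f_0 \|_{L^1_\omega}.
$$

\noindent
{\sl Step 2.} For $t \ge 1$, Proposition~\ref{prop:growth} gives $N(t) \lesssim e^{\kappa t} N(1) \lesssim e^{(\kappa + 4d) t} t^{-4d} \| f_0 \|_{L^1_\omega}$. We have therefore proved \eqref{eq:ultra} for $(p,q) = (1,\infty)$, and Proposition~\ref{prop:growth} covers the pairs $(1,1)$ and $(\infty,\infty)$. By Section~\ref{subsec:solutions}, these three bounds hold for arbitrary data. For $p \le q$, the point $(1/p,1/q)$ is the convex combination of $(1,0)$, $(1,1)$ and $(0,0)$ with coefficients $1/p - 1/q$, $1/q$ and $1 - 1/p$. The Riesz-Thorin theorem then yields \eqref{eq:ultra}, with constants independent of $p$ and $q$.
\end{proof}

\section{The optimal rate: Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

We now absorb the error term in \eqref{eq:G} by letting the weight decrease in time. This removes the small factor $\eps r$ in front of $G_r$, and allows $r$ to be of order $\sqrt t$.

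\begin{proof}[Proof of Theorem~\ref{th:sharp}]
{\sl Step 1. The estimate.} For $0 < s \le (\zeta - \zeta')^4$ and $r \in (0,r_1]$, we set
$$
\omega_s := \exp \bigl( (\zeta - s^{1/4}) |v|^2 \bigr), \qquad N(s) := \| f(s) \|_{L^\infty_{\omega_s}}, \qquad F(s) := \omega_s^{-1} (2 + G_r) + KP .
$$
Since $\omega' \le \omega_s \le \omega$, Lemma~\ref{lem:corrector} and \eqref{eq:P} provide constants $K$ and $B$, independent of $r$ and $s$, such that $F$ is admissible on compact time intervals and $1 \le \omega_s F \le B$. We put $\lambda := 1/(16B)$, and we fix $\theta \in (0,1/2]$ such that $2^{2d} B e^{-\lambda/(2\theta^2)} \le 1/2$.

Let $r := \theta \sqrt t$ and $s \in [t/2,t]$. Outside $\GG_r$, we deduce from \eqref{eq:conjugate}, \eqref{eq:G} and \eqref{eq:P} that
$$
\omega_s (\partial_s - \LLL) F \ge \Bigl( \frac{1}{4 t^{3/4}} - \frac{C_0}{\theta t^{1/2}} \Bigr) |v|^2 + \frac{1}{8r^2} - \frac{C_0}{r} - C
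\ge \frac{1}{16 r^2} \ge \frac{\lambda}{r^2} \, \omega_s F ,
$$
provided that $t \le t_*$, for a small enough constant $t_* > 0$. Moreover $\omega F \ge 1$ and $r^2 \le t/2$. As before, Proposition~\ref{prop:interior} allows us to apply Lemma~\ref{lem:comparison} to
$$
U(s) := \Bigl( C_* r^{-4d} \| f_0 \|_{L^1_\omega} + e^{-\lambda (s - t/2)/r^2} N(t/2) \Bigr) F(s),
$$
and we get
$$
t^{2d} N(t) \le B C_* \theta^{-4d} \| f_0 \|_{L^1_\omega} + \tfrac12 (t/2)^{2d} N(t/2), \quad \forall \, t \in (0,t_*].
$$
Taking the supremum in $t$ proves \eqref{eq:sharp} for $(p,q) = (1,\infty)$ and $t \le t_*$. Theorem~\ref{th:ultra} covers the times $t \ge t_*$, and the other exponents follow by interpolation with Proposition~\ref{prop:growth}.

\smallskip\noindent
{\sl Step 2. Optimality.} Fix $x_0 \in \Omega$ and $\phi \in C^\infty_c(B_1 \times B_1)$, with $0 \le \phi \le 1$ and $\phi = 1$ near the origin. For small $\rho>0$, the function $\phi_\rho(x,v) := \phi((x - x_0)/\rho^3, v/\rho)$ is supported in $\OO$ and satisfies $|\LLL^* \phi_\rho| \le C \rho^{-2}$. Let $f_0 \ge 0$ be bounded, with unit mass, and supported in $\{\phi_\rho = 1\}$, so that $\| f_0 \|_{L^1_\omega} \lesssim 1$. Testing \eqref{eq:KFP} against $\phi_\rho$, we find at time $t := \rho^2/(2C)$
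$$
\frac12 = 1 - C \rho^{-2} t \le \int_\OO f(t) \phi_\rho \lesssim \rho^{4d} \| f(t) \|_{L^\infty} \lesssim t^{2d} \| f(t) \|_{L^\infty_{\omega'}} .
$$
Letting $\rho \to 0$ excludes every exponent smaller than $2d$.
\end{proof}

\end{document}
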